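\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bu}{\mathbf U}
\newcommand{\bb}{\mathbf B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

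\title[Integral Bases for Kac--Moody Map Algebras]{Integral Bases for the Universal Enveloping Algebras of Kac--Moody Map Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lie g$ be the derived Kac--Moody algebra of any generalized Cartan matrix, and let $A$ be a commutative unital complex algebra. We construct a basis of Poincar\'e--Birkhoff--Witt type for the form of $\bu(\lie g\otimes A)$ generated by divided powers of simple root vectors. It is a $\Z$-basis when $A$ has an integral basis, and in general it is a basis over a ring containing the structure constants of $A$. We also treat the central extension by K\"ahler differentials and obtain explicit integral bases for toroidal Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be a complex algebra and $\Bbbk$ a subring of $\C$. A $\Bbbk$-subalgebra $U_\Bbbk$ is a \emph{$\Bbbk$-form} of $U$ if $U_\Bbbk\otimes_\Bbbk\C\to U$ is bijective. When $\Bbbk=\Z$ it is called an \emph{integral form}, and its $\Z$-bases are called \emph{integral bases}. Such bases make it possible to reduce an enveloping algebra and its modules modulo a prime.

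For a finite-dimensional simple Lie algebra, Kostant \cite{Ko} gave a basis of the form generated by divided powers of root vectors. Garland \cite{G} and Mitzman \cite{Mi} did the same for affine algebras. Tits \cite{T} defined the form for every Kac--Moody algebra, and Rousseau \cite{R} found a basis in which exponential sequences replace the divided powers of imaginary root vectors. Forms generated by Drinfeld generators are studied in \cite{DP,P}.

Chamberlin \cite{C} constructed an integral basis for $\bu(\lie g\otimes A)$ under two hypotheses: $\lie g$ is finite-dimensional and simple, and $A$ has a basis closed under multiplication. The second hypothesis excludes, for instance, the coordinate ring of every irreducible non-rational variety. The result was carried over to map superalgebras, with the same hypothesis on $A$, by Bagci and Chamberlin \cite{BaC}. Bianchi and Chamberlin \cite{BiC} treated twisted multiloop algebras.

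Theorem \ref{main} removes both hypotheses. The algebra $\lie g$ may be any derived Kac--Moody algebra, symmetrizable or not, and $A$ is arbitrary. The coefficient ring has only to contain the structure constants of the chosen basis of $A$, and this condition is necessary. Integer coefficients suffice for every finitely generated algebra defined over $\Q$. Theorem \ref{central} adds the central extension by K\"ahler differentials, and so extends Garland's theorem, centre included, to toroidal Lie algebras in any number of variables.

As in \cite{G,DP}, we straighten generating series, and this deals with the hypothesis on $A$. The main difficulty is to show that the basis elements attached to imaginary roots lie in the subring generated by the simple root vectors. For this we prove that the Lie ring of the Tits form is spanned, outside its Cartan part, by iterated divided brackets of simple root vectors (Lemma \ref{key}). Related generation statements in characteristic larger than all Cartan entries appear in \cite[6.11]{R}, but we need every prime. Our proof uses the Frobenius splitting of Mehta and Ramanathan \cite{MR}, in the way Mathieu \cite{Ma1,Ma2} used it for Kac--Moody Schubert varieties.

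\section{Preliminaries}

We write $\bu(\lie a)$ for the universal enveloping algebra of $\lie a$, filtered by degree, and $u^{(r)}=u^r/r!$. The Poincar\'e--Birkhoff--Witt theorem is abbreviated to PBW.

\subsection{Kac--Moody Algebras}
Let $(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite and nonempty. Let $\lie g$ be the complex Lie algebra with generators $x_i^\pm,h_i$ and relations
$$[h_i,h_j]=0,\quad [h_i,x_j^\pm]=\pm c_{ij}x_j^\pm,\quad [x_i^+,x_j^-]=\delta_{ij}h_i,\quad (\ad x_i^\pm)^{1-c_{ij}}x_j^\pm=0\ \ (i\ne j).$$
It is graded by the root lattice $\bigoplus_i\Z\alpha_i$, and $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$. The algebra $\lie n^\pm$ is presented by the $x_i^\pm$ and the last family of relations, the Serre relations.

Let $\cU^\pm$ be the subring of $\bu(\lie g)$ generated by the $(x_i^\pm)^{(r)}$, let $\cU^0$ be generated by the $\binom{h_i}{r}$, and let $\cU$ be generated by all three. From now on $\lie a$ denotes one of $\lie g,\lie n^\pm,\lie h$, and $\lie a_\Z=\lie a\cap\cU$. We use two known results.
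\begin{itemize}
\item[(T)] (\cite{T}, \cite[Proposition 7.4]{Mar}) The rings $\cU^\pm$ and $\cU^0$ are integral forms of $\bu(\lie n^\pm)$ and $\bu(\lie h)$, and multiplication $\cU^-\otimes\cU^0\otimes\cU^+\to\cU$ is bijective. In particular $\lie g_\Z=\lie n^-_\Z\oplus\bigoplus_i\Z h_i\oplus\lie n^+_\Z$, and each root space of $\lie g_\Z$ is a lattice in the corresponding root space of $\lie g$.
\item[(R)] (\cite[2.4--2.6]{R}) For the degree filtration, the associated graded ring of $\cU^\pm$ is the divided power algebra of $\lie n^\pm_\Z$.
\end{itemize}

\subsection{Map Algebras and Multisets}
Let $A\neq0$ be a commutative unital $\C$-algebra. The \emph{map algebra} $\lie a\otimes A$ has bracket $[x\otimes a,y\otimes b]=[x,y]\otimes ab$. Fix a basis $\bb$ of $A$ and a subring $\Bbbk\subset\C$, and let $R$ be the $\Bbbk$-span of $\bb$. \emph{We assume throughout that $1\in R$}, as is the case if $1\in\bb$. The structure constants of $\bb$ lie in $\Bbbk$ exactly when $R$ is a ring.

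Let $\mathcal F$ be the set of finitely supported functions $\chi:\bb\to\Z_{\ge0}$, and put $|\chi|=\sum_b\chi(b)$. We work with an unlimited supply of commuting indeterminates, among them $u_b$ for $b\in\bb$. Each power series involves only finitely many of them. Let $\lie m$ be the set of series with coefficients in $R$ and zero constant term.

\subsection{Exponential Series}
An \emph{exponential series} in $\lie a$ is a series
$$Y(\mathbf t)=\exp\Big(\sum_{\nu\ne0}y_\nu\mathbf t^\nu\Big)\in\bu(\lie a)[[t_1,\dots,t_m]],\qquad y_\nu\in\lie a.$$
These series form a group, by the Campbell--Hausdorff formula. Those with all coefficients in $\cU$ are called \emph{integral}, and they form a subgroup. A \emph{curve} is an integral exponential series in one variable $t$. Its \emph{tangent} is the coefficient of $t$, which lies in $\lie a_\Z$. The basic examples are
$$X_i^\pm(t)=\exp(tx_i^\pm),\qquad H_i(t)=\exp\big(h_i\log(1+t)\big)=\sum_r\binom{h_i}{r}t^r.$$

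If $\mathbf a=(a_1,\dots,a_m)$ consists of series over $A$ with zero constant term, put
$$Y\ev{\mathbf a}=\exp\Big(\sum_{\nu\neq0}y_\nu\otimes\mathbf a^\nu\Big).$$
This series has coefficients in $\bu(\lie a\otimes A)$. The map $y\,\mathbf t^\nu\mapsto y\otimes\mathbf a^\nu$ is a continuous homomorphism of Lie algebras. Hence $Y\mapsto Y\ev{\mathbf a}$ is a continuous group homomorphism. If $Y(\mathbf t)=X(\phi(\mathbf t))$ for a scalar series $\phi$ with zero constant term, then $Y\ev{\mathbf a}=X\ev{\phi(\mathbf a)}$. So identities between exponential series can be evaluated at $\mathbf a$.

\section{An Integral Form and Integral Basis}

\subsection{Definition of $X[\chi]$}
For a curve $X$ in $\lie a$, define $X[\chi]\in\bu(\lie a\otimes A)$ by
$$X\Big\langle\sum_bu_b\,b\Big\rangle=\sum_\chi X[\chi]\prod_bu_b^{\chi(b)},$$
where $b$ runs over any finite subset of $\bb$ and $\chi$ over the elements of $\mathcal F$ supported there. An element $a\in\lie m$ is a convergent sum $\sum_ba_b\,b$, where the $a_b$ are series over $\Bbbk$. Substitution gives
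\begin{equation}\label{expand}
X\ev a=\sum_{\chi\in\mathcal F}X[\chi]\prod_ba_b^{\chi(b)}.
\end{equation}
If $X$ has tangent $x$, expanding the exponential gives
\begin{equation}\label{lead}
X[\chi]=\prod_b(x\otimes b)^{(\chi(b))}+\text{terms of degree less than }|\chi|.
\end{equation}
There are no lower terms if $|\chi|=1$ or if $X(t)=\exp(tx)$.

\subsection{The Main Theorem}
Let $\bu_\Bbbk(\lie n^\pm\otimes A)$ be the $\Bbbk$-algebra generated by
$$\big\{(x_i^\pm\otimes b)^{(r)}:i\in I,\ b\in\bb,\ r\ge0\big\}.$$
Let $\bu_\Bbbk(\lie g\otimes A)$ be generated by both of these sets, and let $\bu_\Bbbk(\lie h\otimes A)$ be generated by the $H_i[\chi]$.

Choose a totally ordered $\Z$-basis $\cX$ of $\lie a_\Z$. For each $x\in\cX$ choose a curve $X_x$ in $\lie a$ with tangent $x$. Such curves exist by \cite[2.4]{R}, and Section \ref{sec:pm} gives a recursive construction. Let $\cB$ consist of the ordered products
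$$\prod_{x\in\cX}X_x[\chi_x],\qquad \chi_x\in\mathcal F,\quad \chi_x=0\text{ for all but finitely many }x.$$
By \eqref{lead} and PBW, $\cB$ is a $\C$-basis of $\bu(\lie a\otimes A)$.

\begin{thm}\label{main}
If the structure constants of $\bb$ lie in $\Bbbk$, then $\cB$ is a $\Bbbk$-basis of $\bu_\Bbbk(\lie a\otimes A)$, for every choice of $\cX$, of its order and of the curves. For $\lie a=\lie g$ the converse also holds.
\end{thm}

The theorem applies to every $A$: take any basis containing $1$, and let $\Bbbk$ be generated by its structure constants.

\begin{cor}\label{hopf}
If $R$ is a ring, then $\bu_\Bbbk(\lie g\otimes A)$ is a Hopf $\Bbbk$-form of $\bu(\lie g\otimes A)$ which depends only on $R$. It meets $\lie g\otimes A$ in $\lie g_\Z\otimes_\Z R$, and multiplication gives an isomorphism
$$\bu_\Bbbk(\lie n^-\otimes A)\otimes_\Bbbk\bu_\Bbbk(\lie h\otimes A)\otimes_\Bbbk\bu_\Bbbk(\lie n^+\otimes A)\cong\bu_\Bbbk(\lie g\otimes A).$$
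\end{cor}

\begin{cor}\label{overQ}
Let $A$ be finitely generated. If $A$ is defined over $\Q$, then Theorem \ref{main} applies with $\Bbbk=\Z$ for a suitable $\bb$. If $\lie g$ is finite-dimensional and simple and $A$ is not defined over $\Q$, then $\bu(\lie g\otimes A)$ has no integral form as a Hopf algebra.
\end{cor}

\begin{rems}
$(a)$ The theorem of \cite{C} is a special case. Take $\lie g$ finite-dimensional and $\cX$ a Chevalley basis, with the curves $\exp(tx_\alpha^\pm)$ and $H_i$. Applying $\sum_bu_b\,\partial/\partial u_b$ to $H_i\ev{-\sum_bu_bb}$ gives the recursion defining $p_i(\chi)$ in \cite{C}, so $p_i(\chi)=(-1)^{|\chi|}H_i[\chi]$.

If $\bb$ is closed under multiplication, the assumption $1\in\Z\bb$ is automatic. Indeed, let $S\subset\bb$ be the support of $1$. Each $b'\in\bb$ satisfies $bb'=b'$ for some $b\in S$. Hence $\prod_{b\in S}(1-b)=0$, and expanding this gives $1\in\Z\bb$.

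$(b)$ If $\lie g$ is affine, its canonical central element $c$ can be included in $\cX$, with the curve $(1+t)^c$. The members of $\cB$ that do not involve $c$ then give a basis for the image of our form in $\bu((\lie g/\C c)\otimes A)$. When $A$ is a Laurent polynomial ring, these quotients include the twisted multiloop algebras of \cite{BiC}.
\end{rems}

Section \ref{sec:pm} constructs curves for which all $X[\chi]$ lie in our form. Section \ref{sec:str} proves a straightening lemma, and Section \ref{sec:proof} deduces the results above. Section \ref{sec:cent} treats central extensions. The proof of Lemma \ref{key} is postponed to Section \ref{sec:key}.

\section{The Subalgebras $\bu_\Bbbk(\lie n^\pm\otimes A)$}\label{sec:pm}

In this section and the next, $R$ is a ring. Call a curve $X$ in $\lie a$ \emph{admissible} if $X[\chi]\in\bu_\Bbbk(\lie a\otimes A)$ for all $\chi$. By \eqref{expand}, this is equivalent to requiring that $X\ev a$ has coefficients in $\bu_\Bbbk(\lie a\otimes A)$ for all $a\in\lie m$. The curves $X_i^\pm$ are admissible. Products and inverses of admissible curves are admissible, so their tangents form a subgroup of $\lie a_\Z$.

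\subsection{Divided Brackets}

\begin{lem}\label{key}
The group $\lie n^\pm_\Z$ is spanned by the elements
$$(\ad x_{j_1}^\pm)^{(r_1)}\cdots(\ad x_{j_k}^\pm)^{(r_k)}\,x_j^\pm\qquad(k\ge0,\ \ j_1,\dots,j_k,j\in I,\ \ r_1,\dots,r_k\ge0).$$
\end{lem}

This lemma cannot be avoided. Let $\lie l$ be the span in question, and take $A=\C[\tau]/(\tau^2)$ and $\bb=\{1,\tau\}$. The part of $\bu_\Z(\lie n^\pm\otimes A)$ of degree one in $\tau$ is $(\lie l\otimes\tau)\,\cU^\pm$. So Theorem \ref{main} for the dual numbers already implies $\lie l=\lie n_\Z^\pm$.

\subsection{Construction of Admissible Curves}
The factorization in the next proof is a version of the bi-isobaric decomposition of \cite{H}.

\begin{lem}\label{slope}
If $x$ is the tangent of an admissible curve in $\lie n^\pm$, then so is $(\ad x_i^\pm)^{(r)}x$, for all $i\in I$ and $r\geq0$.
\end{lem}

\begin{proof}
Let $S$ be any ring, and let $Y\in S[[s,t]]$ have constant term $1$. There is a unique factorization $Y=Y_<Y_=Y_>$ into series with constant term $1$ whose other monomials $s^jt^k$ satisfy $j<rk$, $j=rk$ and $j>rk$ respectively. It is found by solving degree by degree.

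If $Y$ is an exponential series, so are its factors. Indeed, suppose that exponential factors have been found modulo degree $N$. The error in degree $N$ has coefficients in the Lie algebra and can be distributed among their three logarithms. This respects the conditions on monomials, since each of the three sets of monomials is closed under multiplication.

Let $X$ be admissible with tangent $x$, and apply this to
$$Y(s,t)=X_i^\pm(s)\,X(t)\,X_i^\pm(-s).$$
Taking $S=\cU^\pm$ shows that the factors are integral. Thus $Y_==X'(s^rt)$ for a curve $X'$. Since $Y(s,0)=1$, all three factors equal $1$ at $t=0$. So the tangent of $X'$ is the coefficient of $s^rt$ in $Y$, which is $(\ad x_i^\pm)^{(r)}x$.

Let $a=\sum_bu_bb$ be a finite sum, and let $z,w$ be new indeterminates. Since $1\in R$, both $z$ and $wa$ lie in $\lie m$. Hence $Y\ev{z,wa}$ has coefficients in $\bu_\Bbbk(\lie n^\pm\otimes A)$. Its factorization with respect to $z,w$ is
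$$Y_<\ev{z,wa}\;X'\ev{z^rwa}\;Y_>\ev{z,wa}.$$
Existence of the factorization over $S=\bu_\Bbbk(\lie n^\pm\otimes A)[[u_b]]$ and its uniqueness over $\bu(\lie n^\pm\otimes A)[[u_b]]$ show that the middle factor has coefficients in $\bu_\Bbbk(\lie n^\pm\otimes A)$. These coefficients are the $X'[\chi]$.
\end{proof}

\begin{prop}\label{adm}
Every element of $\lie a_\Z$ is the tangent of an admissible curve in $\lie a$.
\end{prop}

\begin{proof}
For $\lie a=\lie n^\pm$, combine Lemmas \ref{key} and \ref{slope}. For $\lie a=\lie h$, the $H_i$ are admissible by definition. For $\lie a=\lie g$, it remains by (T) to show that $H_i$ is admissible in $\lie g$. We have
\begin{equation}\label{sl2}
X_i^+(s)X_i^-(t)=X_i^-\Big(\frac t{1+st}\Big)\,H_i(st)\,X_i^+\Big(\frac s{1+st}\Big).
\end{equation}
Both sides are exponential series in $\lie{sl}_2$, so this can be checked with $2\times2$ matrices. Evaluate it at $(z,\sum_bu_bb)$ and solve for the middle factor. This shows that $H_i[\chi]\in\bu_\Bbbk(\lie g\otimes A)$.
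\end{proof}

\section{A Straightening Lemma}\label{sec:str}

\begin{lem}\label{straight}
Let $Y(\mathbf t)$ be an integral exponential series in $\lie a$. There are series $\phi_x\in\Z[[\mathbf t]]$, $x\in\cX$, with zero constant term and with only finitely many of them nonzero modulo any given degree, such that
$$Y(\mathbf t)=\prod_{x\in\cX}X_x(\phi_x(\mathbf t)).$$
Consequently, for $a_1,\dots,a_m\in\lie m$, the coefficients of $Y\ev{\mathbf a}$ lie in the $\Bbbk$-span of $\cB$.
\end{lem}

\begin{proof}
Suppose that we have integer polynomials $\phi_x$, almost all zero, such that $Y'=\prod_xX_x(\phi_x)$ agrees with $Y$ in degrees below $N$. For $N=1$ take $\phi_x=0$. The series $Y'^{-1}Y$ is an integral exponential series equal to $1$ in degrees below $N$. Its coefficients in degree $N$ are therefore those of its logarithm, and lie in $\lie a\cap\cU=\lie a_\Z$.

Write this degree $N$ part as $\sum_x\delta_x\,x$, where the $\delta_x$ are integer polynomials, homogeneous of degree $N$ and almost all zero. Replacing $\phi_x$ by $\phi_x+\delta_x$ gives agreement in degrees below $N+1$. Passing to the limit proves the first claim.

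Evaluation gives $Y\ev{\mathbf a}=\prod_xX_x\ev{\phi_x(\mathbf a)}$. Since $R$ is a ring, $\phi_x(\mathbf a)\in\lie m$. The second claim follows from \eqref{expand}.
\end{proof}

\section{Proof of Theorem \ref{main} and Its Corollaries}\label{sec:proof}

\subsection{Proof of the Theorem}
Suppose that $R$ is a ring. Let $\mathcal C$ be the $\Bbbk$-span of the coefficients of all the series $Y\ev{\mathbf a}$, where $Y$ is an integral exponential series in $\lie a$ and $a_1,\dots,a_m\in\lie m$.

The product of a coefficient of $Y\ev{\mathbf a}$ and a coefficient of $Y'\ev{\mathbf a'}$ is a coefficient of $Y\ev{\mathbf a}Y'\ev{\mathbf a'}$, once the indeterminates in $\mathbf a$ and $\mathbf a'$ have been made disjoint. Since $Y(\mathbf t)Y'(\mathbf t')$ is again an integral exponential series, $\mathcal C$ is a ring. It contains $X[\chi]$ for every curve $X$ in $\lie a$, so it contains $\cB$ and $\bu_\Bbbk(\lie a\otimes A)$.

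By Lemma \ref{straight}, $\mathcal C$ is the $\Bbbk$-span of $\cB$, for every choice of curves. By Proposition \ref{adm}, one possible choice consists of admissible curves. For that choice $\cB\subset\bu_\Bbbk(\lie a\otimes A)$. Hence $\mathcal C=\bu_\Bbbk(\lie a\otimes A)$. As $\cB$ is linearly independent, the first assertion follows.

Conversely, suppose that $\cB$ spans $\bu_\Bbbk(\lie g\otimes A)$. Write $bb'=\sum_{b''}\gamma_{b''}b''$ and $h_i=\sum_xn_xx$. The integers $n_x$ have greatest common divisor $1$, by (T). The element
$$[x_i^+\otimes b,\,x_i^-\otimes b']=\sum_{x,b''}n_x\gamma_{b''}\,(x\otimes b'')$$
lies in $\bu_\Bbbk(\lie g\otimes A)$, and each $x\otimes b''$ belongs to the $\C$-basis $\cB$. So all $n_x\gamma_{b''}$ lie in $\Bbbk$, and hence so do the $\gamma_{b''}$.\qed

\subsection{Proof of Corollary \ref{hopf}}
The ring $\mathcal C$ depends only on $R$. It is a Hopf subalgebra because the series $Y\ev{\mathbf a}$ are group-like and their inverses are of the same kind. It is a $\Bbbk$-form with the stated intersection because $\cB$ is a $\C$-basis containing all $x\otimes b$. For the last claim, let $\cX$ consist of a basis of $\lie n_\Z^-$, then the $h_i$, then a basis of $\lie n^+_\Z$, with curves in the respective subalgebras.\qed

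\subsection{Proof of Corollary \ref{overQ}}
Let $A$ be the complexification of a quotient of $\Q[y_1,\dots,y_n]$, and take a finite monic Gr\"obner basis of the defining ideal. There are weights $w_j\in\Z_{\geq0}$ for which each leading monomial is strictly heavier than the other monomials of its polynomial \cite[Proposition 1.11]{S}. Let $N$ be a common denominator of the coefficients. In the variables $N^{w_j}y_j$, the Gr\"obner basis can be rescaled to be monic with integer coefficients. The standard monomials in these variables form a basis of $A$ which contains $1$ and has integer structure constants.

Now let $\lie g$ be finite-dimensional and simple, and suppose that $\bu(\lie g\otimes A)$ has a Hopf integral form. After tensoring with $\Q$, its primitive elements give a $\Q$-form $L$ of $\lie g\otimes A$. The adjoint module of $\lie g\otimes A$ is generated by $x_i^+\otimes1$, so that of $L$ is finitely generated. Hence
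$$\End_L(L)\otimes_\Q\C=\End_{\lie g\otimes A}(\lie g\otimes A).$$
By Schur's lemma an element of the right side is $1\otimes\varphi$, and commutation with $\lie g\otimes A$ forces $\varphi$ to be $A$-linear. So the right side is $A$, which is therefore defined over $\Q$.\qed

\section{Central Extensions}\label{sec:cent}

In this section $R$ is a ring and $\lie g$ is symmetrizable. Fix the standard invariant form, normalized so that the $\varepsilon_i=(x_i^+,x_i^-)$ are positive integers with greatest common divisor $1$. Then $(h_i,h_j)=\varepsilon_ic_{ji}$. Let $\cK=\Omega^1_{A/\C}/dA$, and let $\widehat{\lie L}=(\lie g\otimes A)\oplus\cK$, with $\cK$ central and
$$[x\otimes a,y\otimes b]=[x,y]\otimes ab+(x,y)\,b\,da.$$
For finite-dimensional simple $\lie g$ this is the universal central extension \cite{Ka}. Let $\widehat\bu_\Bbbk\subset\bu(\widehat{\lie L})$ be the $\Bbbk$-algebra generated by the $(x_i^\pm\otimes b)^{(r)}$, $b\in\bb$.

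\subsection{The Basis}
The $\lie n^\pm\otimes A$ are subalgebras of $\widehat{\lie L}$, so Theorem \ref{main} supplies bases $\cB_\pm$ of $\bu_\Bbbk(\lie n^\pm\otimes A)\subset\widehat\bu_\Bbbk$. Define $H_i\ev a=\exp(h_i\otimes\log(1+a))$ and $H_i[\chi]$ as before, now in $\bu(\widehat{\lie L})$. Order $I$ and let $\cB_0$ consist of the products $\prod_iH_i[\chi_i]$.

For a series $a$ over $R$ and $b\in\lie m$, put
$$\kappa(a,b)=\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}k\,a^{k-1}b^k\,da\Big),$$
where $d$ acts on coefficients. This is an analogue of the Dennis--Stein symbol \cite{DS}. Let $\cZ\subset\bu(\cK)$ be the $\Bbbk$-algebra generated by the coefficients of the $\kappa(a,b)$ with $a,b\in\lie m$. It contains the coefficients of all $\kappa(a,b)$, as one sees by setting $z=1$ in $\kappa(za,b)$.

When $A=\C[y_1^{\pm1},\dots,y_n^{\pm1}]$, put $\omega_\nu=\sum_j\nu_j\,dy_j/y_j$ for $\nu\in\Z^n$, and define
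$$\Lambda_{\gamma,\nu}(z)=\exp\big(\log(1+zy^\gamma)\,\omega_\nu\big)=\sum_{k\ge0}\Lambda_{\gamma,\nu,k}\,z^k\qquad(\gamma,\nu\in\Z^n).$$
For each primitive $\gamma\in\Z^n$, choose a set $N_\gamma$ which extends $\{\gamma\}$ to a basis of $\Z^n$.

\begin{thm}\label{central}
$(a)$ $\widehat\bu_\Bbbk$ is a free $\cZ$-module with basis $\cB_-\cB_0\cB_+$.

$(b)$ Let $A=\C[y_1^{\pm1},\dots,y_n^{\pm1}]$, let $\bb$ be the monomial basis, and let $\Bbbk=\Z$. Then $\cZ$ has a $\Z$-basis consisting of the products
$$\prod_{j=1}^n\binom{dy_j/y_j}{k_j}\cdot M,$$
where $k_j\geq0$ and $M$ is a monomial in the $\Lambda_{\gamma,\nu,k}$ with $\gamma$ primitive, $\nu\in N_\gamma$ and $k\ge1$. Together with $(a)$, this gives an integral basis for $\bu(\widehat{\lie L})$.
\end{thm}

\subsection{Identities in $\bu(\widehat{\lie L})$}

\begin{lem}
Let $a,b\in\lie m$ and $\sigma=\kappa(1+a,b/(1+a))$. Then
\begin{gather}
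X_i^+\ev aX_i^-\ev b=X_i^-\Big\langle\frac b{1+ab}\Big\rangle H_i\ev{ab}X_i^+\Big\langle\frac a{1+ab}\Big\rangle\,\kappa(a,b)^{\varepsilon_i},\label{ds}\\
H_i\ev aH_j\ev b=H_j\ev bH_i\ev a\,\sigma^{(h_i,h_j)},\qquad H_i\ev aH_i\ev b=H_i\ev{a+b+ab}\,\sigma^{\varepsilon_i},\label{hh}\\
H_i\ev aX_j^\pm\ev bH_i\ev a^{-1}=X_j^\pm\ev{(1+a)^{\pm c_{ij}}b}.\label{hx}
\end{gather}
\end{lem}

\begin{proof}
We have $\sigma=\exp(\log(1+b)\,d\log(1+a))$, so \eqref{hh} follows from the Campbell--Hausdorff formula. Equation \eqref{hx} follows by exponentiating $\ad(h_i\otimes\log(1+a))$.

By \eqref{sl2}, equation \eqref{ds} holds with its last factor replaced by $\exp\theta$, for some series $\theta$ over $\cK$. Replace $b$ by $sb$, with $s$ a scalar parameter. Put $w=1+sab$, and let a dot denote $\partial/\partial s$. We compare the $\cK$-components of $\dot gg^{-1}$ for the two sides $g$.

The left side gives $\varepsilon_i\,b\,da$. On the right, the first factor contributes nothing. The second contributes a power series in $ab$ times $d(ab)$, and such forms are exact. The logarithmic derivative of the third factor is $-x_i^+\otimes a^2b/w^2$. Conjugation by the second factor turns this into $-x_i^+\otimes a^2b$, and conjugation by the first then produces the component $-\varepsilon_ia^2b\,d(sb/w)$. Thus, modulo exact forms,
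$$\varepsilon_i^{-1}\dot\theta=b\,da+a^2b\,d(sb/w)=b\,da-\frac{sb}w\big(ab\,da+a\,d(ab)\big)=\frac{b\,da}{w}.$$
Since $\theta=0$ at $s=0$, integrating from $0$ to $1$ gives \eqref{ds}.
\end{proof}

\subsection{Proof of Theorem \ref{central}}
$(a)$ For an indeterminate $z$ we have $\kappa(z,b)=1$. So \eqref{ds} with $a=z$ shows that $H_i[\chi]\in\widehat\bu_\Bbbk$. Then \eqref{ds} shows that $\kappa(a,b)^{\varepsilon_i}$ has coefficients in $\widehat\bu_\Bbbk$ for all $i$. As the $\varepsilon_i$ have greatest common divisor $1$, we get $\cZ\subset\widehat\bu_\Bbbk$. The set $\cB_-\cB_0\cB_+$ thus lies in $\widehat\bu_\Bbbk$, and it is independent over $\bu(\cK)$ by PBW.

Let $G^\pm$ be the group generated by the $X_i^\pm\ev a$, $a\in\lie m$. Let $G^0$ be generated by the $H_i\ev a$ and all the series $\kappa$. By \eqref{hx}, $G^0$ normalizes $G^\pm$. For $i\ne j$, the series $X_i^+\ev a$ and $X_j^-\ev b$ commute. Using this and \eqref{ds}, induction on word length in $G^-$ gives
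$$X_i^+\ev a\,G^-\subset G^-G^0\,\{X_i^+\ev{a'}:a'\in\lie m\}.$$
So $G^-G^0G^+$ is stable under left multiplication by $G^+$ and $G^-$. Every product of generators of $\widehat\bu_\Bbbk$ is therefore a coefficient of an element of $G^-G^0G^+$.

By \eqref{hh}, an element of $G^0$ is a product $\prod_iH_i\ev{a_i}$ times a series over $\cZ$, so its coefficients lie in the $\cZ$-span of $\cB_0$. The coefficients of elements of $G^\pm$ lie in the $\Bbbk$-span of $\cB_\pm$. This proves $(a)$.

$(b)$ For $a,b,c\in\lie m$, the definition of $\kappa$ gives
$$\kappa(a,b)\kappa(a,c)=\kappa(a,b+c+abc),\qquad \kappa(a,b)\kappa(b,a)=1.$$
Working degree by degree, every $b\in\lie m$ is a convergent composite, under the operation $b+c+abc$, of terms $\phi y^\nu$. Here $\phi$ is an integer multiple of a nonconstant monomial in the indeterminates. Decompose $b$ in this way, interchange the arguments, and decompose $a$. This writes $\kappa(a,b)$ as a convergent product of inverses of series
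$$\kappa(\phi y^\nu,\psi y^{\gamma-\nu})=\Lambda_{\gamma,\nu}(\phi\psi).$$
Hence $\cZ$ is generated by all the $\Lambda_{\gamma,\nu,k}$.

We have $\Lambda_{\gamma,\nu+\nu'}=\Lambda_{\gamma,\nu}\Lambda_{\gamma,\nu'}$. Also $\Lambda_{0,\nu}=(1+z)^{\omega_\nu}$, and $\Lambda_{\gamma,\gamma}=1$ because $y^{k\gamma}\omega_\gamma$ is exact. For $m\geq1$,
$$\Lambda_{m\gamma,\nu}\big(-(-z)^m\big)=\prod_{\zeta^m=1}\Lambda_{\gamma,\nu}(\zeta z).$$
By symmetry in the roots of unity, the coefficients on the right are integer polynomials in the $\Lambda_{\gamma,\nu,k}$. Since a product of two binomials $\binom{\omega}{k}$ is an integer combination of such binomials, the listed products span $\cZ$.

Finally, the $dy_j/y_j$ and the $y^{k\gamma}\omega_\nu$, with $\gamma$ primitive, $\nu\in N_\gamma$ and $k\ge1$, form a basis of $\cK$. The element $\Lambda_{\gamma,\nu,k}$ equals $\pm\frac1ky^{k\gamma}\omega_\nu$ plus a polynomial in the $y^{l\gamma}\omega_\nu$ with $l<k$. So the listed products form a $\C$-basis of $\bu(\cK)$.\qed

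\section{Proof of Lemma \ref{key}}\label{sec:key}

By the Chevalley involution it suffices to treat $\lie n^-$. Write $e_i=x_i^+$ and $f_i=x_i^-$, and let $\lie l$ be the span of the elements in the lemma. The operators $(\ad f_i)^{(r)}$ preserve $\cU^-$, so $\lie l$ is a graded subgroup of $\lie n^-_\Z$. It is stable under $\ad\cU^-$.

Fix a prime $p$. Put $\bar\cU=\cU^-/p\,\cU^-$ and $\bar{\lie n}=\lie n^-_\Z/p\,\lie n^-_\Z\subset\bar\cU$, and let $\bar{\lie l}$ be the image of $\lie l$. The root spaces of $\lie n_\Z^-$ are finitely generated, so it is enough to prove that $\bar{\lie l}=\bar{\lie n}$ for every $p$.

\subsection{Reduction to the Existence of $p$-th Roots}
Fix a sequence $i_1,i_2,\dots$ in which every element of $I$ occurs infinitely often. For a linear form $\xi$ on $\bar\cU$, put
$$\xi_n=\sum_{r_1,\dots,r_n\ge0}\xi\big(f_{i_n}^{(r_n)}\cdots f_{i_1}^{(r_1)}\big)\,t_1^{r_1}\cdots t_n^{r_n}.$$
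The monomials appearing here span $\cU^-$ as $n$ varies, so the $\xi_n$ determine $\xi$. We multiply linear forms using the coproduct. Since a product of the $\exp(tf_i)$ is group-like, $(\xi\eta)_n=\xi_n\eta_n$.

\begin{prop}\label{root}
Let $\xi$ vanish on all weight spaces of $\bar\cU$ but one. If every polynomial $\xi_n$ is a $p$-th power, then $\xi=\eta^p$ for a linear form $\eta$ on $\bar\cU$.
\end{prop}

We first deduce Lemma \ref{key} from this. Let $J=\bar\cU\,\bar{\lie l}$. We show that $\bar{\lie n}\subset J$ and that $J\cap\bar{\lie n}=\bar{\lie l}$.

\smallskip
\emph{Step 1: $\bar{\lie n}\subset J$.} The identity
$$y f_i^{(r)}=\sum_{k=0}^r(-1)^kf_i^{(r-k)}\,(\ad f_i)^{(k)}(y)$$
shows that $J$ is a two-sided graded ideal. It contains $f_i$. Hence it contains $f_i^{(r)}=r^{-1}f_i^{(r-1)}f_i$ whenever $p\nmid r$.

Suppose that a homogeneous $x\in\bar{\lie n}$ is not in $J$. Choose $\xi$, supported on the weight space of $x$, with $\xi(J)=0$ and $\xi(x)\ne0$. All exponents in $\xi_n$ are divisible by $p$, so $\xi_n$ is a $p$-th power in $\F_p[t_1,\dots,t_n]$. By Proposition \ref{root}, $\xi=\eta^p$. But $x$ is primitive, so $\xi(x)=p\,\eta(1)^{p-1}\eta(x)=0$, a contradiction.

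\smallskip
\emph{Step 2: $\bar{\lie l}$ is closed under brackets and $p$-th powers.} It is closed under brackets because $\lie l$ is stable under $\ad\cU^-$. For $p$-th powers we may extend scalars to $\bar\F_p$. For $c\in\bar\F_p$, the locally finite sum $\sum_rc^r(\ad f_i)^{(r)}$ is an algebra automorphism of $\bar\cU\otimes\bar\F_p$. Since $\bar\F_p$ is infinite, $\bar{\lie l}\otimes\bar\F_p$ is spanned by the images of the $f_j$ under products of these automorphisms. Each image has $p$-th power zero, because $f_j^p=p!\,f_j^{(p)}=0$. By Jacobson's formula, the $p$-th power of a linear combination of them is a sum of iterated brackets of them. It therefore lies in $\bar{\lie l}\otimes\bar\F_p$.

\smallskip
\emph{Step 3: $J\cap\bar{\lie n}=\bar{\lie l}$.} By (R), the associated graded algebra of $\bar\cU$ is the divided power algebra of $\bar{\lie n}$. Its subalgebra generated by $\bar{\lie n}$ is the symmetric algebra modulo $p$-th powers of elements of $\bar{\lie n}$. It is free over this subalgebra, on the monomials $\prod_x x^{(pN_x)}$ in a basis of $\bar{\lie n}$. Lift these monomials to elements $w\in\bar\cU$, lifting $1$ to $1$.

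Choose a complement $\lie c$ to $\bar{\lie l}$ in $\bar{\lie n}$, and ordered bases of $\lie c$ and $\bar{\lie l}$. Let $y$ and $y'$ run over the ordered monomials with exponents less than $p$ in these two bases. The products $wyy'$ form a basis of $\bar\cU$. By Step 2, the span of the $y'\neq1$ contains every nonempty product of elements of $\bar{\lie l}$. So $J$ is spanned by the $wyy'$ with $y'\ne1$, and $J\cap\lie c=0$.

\smallskip
It remains to prove Proposition \ref{root}.

\subsection{Bott--Samelson Schemes}
Choose a realization of the Cartan matrix over $\Z$, in which the $h_i$ are part of a basis of the cocharacter lattice and the $\alpha_i$ are linearly independent. Let $T$ be the corresponding split torus. We use the following constructions of Mathieu \cite{Ma1,Ma2}, for which see also \cite[Section 3]{R} and \cite[Chapter 8]{Mar}.
\begin{itemize}
\item[(M1)] There are affine group schemes $B=T\ltimes N\subset P_i=L_i\ltimes N_i$ over $\Z$. The coordinate ring of $N$ is the graded dual of $\cU^+$, and $N_i\subset N$ corresponds to the positive roots other than $\alpha_i$. The group $L_i$ is split reductive, with maximal torus $T$ and roots $\pm\alpha_i$. Thus $P_i/B=\mathbb P^1$, the map $P_i\to P_i/B$ is Zariski locally trivial, and $t\mapsto\exp(tf_i)B$ is an affine chart. The Lie algebra of $P_i$ contains $f_i$ and all $e_j,h_j$, with their usual brackets.
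\item[(M2)] For a dominant character $\lambda$ of $T$, let $V(\lambda)=\bu(\lie n^-)/\sum_i\bu(\lie n^-)f_i^{\lambda(h_i)+1}$ be the maximal integrable module of highest weight $\lambda$, with generator $v_\lambda$. The lattice $V_\Z(\lambda)=\cU^-v_\lambda$ is a rational $P_i$-module for every $i$. The action of $B$ does not depend on $i$, it is by $\lambda$ on $v_\lambda$, and $\exp(tf_i)$ acts as $\sum_rt^rf_i^{(r)}$.
\end{itemize}

For any word $\mathbf j=(j_1,\dots,j_n)$ in $I$, let
$$Z_{\mathbf j}=P_{j_1}\times^B\dots\times^BP_{j_n}/B.$$
Forgetting the last factor makes this a Zariski locally trivial $\mathbb P^1$-bundle $\pi:Z_{\mathbf j}\to Z_{\mathbf j'}$ with a section, where $\mathbf j'=(j_1,\dots,j_{n-1})$. So $Z_{\mathbf j}$ is smooth and projective over $\Z$, with integral fibres. Let $D_r$ be the divisor where the $r$-th component lies in $B$. The image of the section is $D_n$.

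For a character $\lambda$, let $\cL_\lambda$ be the line bundle whose sections are the regular functions $F$ on $\prod_rP_{j_r}$ with
$$F(g_1b_1,\,b_1^{-1}g_2b_2,\dots,\,b_{n-1}^{-1}g_nb_n)=\lambda(b_n)F(g_1,\dots,g_n)\qquad(b_r\in B).$$
It has degree $\lambda(h_{j_n})$ on the fibres of $\pi$, and it restricts to $\cL_\lambda$ on $D_n\cong Z_{\mathbf j'}$. The points $(\exp(t_1f_{j_1}),\dots,\exp(t_nf_{j_n}))$ form an open chart $\mathbb A^n\subset Z_{\mathbf j}$. On this chart the $\cL_\lambda$ are trivialized compatibly with tensor products, and $D_r$ is given by $t_r=0$.

For dominant $\lambda$, each linear form $\xi$ on $V_\Z(\lambda)\otimes k$, with $k$ a field, gives a section
$$F_\xi=\xi(g_1\cdots g_nv_\lambda).$$
These sections generate $\cL_\lambda$ over $k$, since $g_1\cdots g_nv_\lambda\ne0$.

\subsection{A Vanishing Lemma}
The following argument is the standard one of \cite{MR,Ma1}; see also \cite[Chapters 1 and 2]{BK}. We include it because we need arbitrary words and arbitrary Cartan matrices.

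\begin{lem}\label{vanish}
If $\lambda$ is dominant, then $H^1(Z_{\mathbf j,\F_p},\cL_\lambda)=0$. Consequently
$$H^0(Z_{\mathbf j,\Z_p},\cL_\lambda)\to H^0(Z_{\mathbf j,\F_p},\cL_\lambda)$$
is surjective.
\end{lem}

\begin{proof}
Work on $Z=Z_{\mathbf j}$ over $\bar\F_p$, and choose a character $\rho$ with $\rho(h_i)=1$ for all $i$. The relative tangent bundle of $\pi$ is $\cO(D_n)\otimes\cL_\rho\otimes\pi^*\cL_\rho^{-1}$, because both bundles have degree $2$ on the fibres and restrict to the normal bundle on $D_n$. By induction,
$$\omega_Z^{-1}\cong\cO(D_1+\dots+D_n)\otimes\cL_\rho.$$
The linear form dual to $v_\rho$ gives a section of $\cL_\rho$ equal to $1$ on the chart. Multiplying it by the canonical sections of the $\cO(D_r)$ gives a section $s$ of $\omega_Z^{-1}$ which vanishes on every $D_r$. After scaling, $s$ equals $t_1\cdots t_n\,(dt_1\wedge\dots\wedge dt_n)^{-1}$ on the chart.

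Let $q=p^e$, let $\Phi$ be the $e$-th power of the absolute Frobenius, and let $D=\sum_rd_rD_r$ with $0\le d_r<q$. Duality for $\Phi$ gives
$$\Hom(\Phi_*\cO(D),\cO)\cong H^0\big(Z,\omega_Z^{1-q}(-D)\big),$$
and $s^{q-1}$ belongs to the right side. On the chart, the corresponding map multiplies by $(t_1\cdots t_n)^{q-1}$ and then applies the Cartier trace, which sends that monomial to $1$ \cite[Section 1.3]{BK}. So the map sends $1$ to $1$ and splits $\cO\to\Phi_*\cO(D)$. By the projection formula, for every line bundle $\cL$,
\begin{equation}\label{inj}
H^1(Z,\cL)\hookrightarrow H^1(Z,\cL^q(D)).
\end{equation}

Taking $D=0$ and $q$ large, Serre vanishing shows that $H^1(Z,\cL)=0$ for every ample $\cL$. Since $D_n$ is $\pi$-ample, induction on $n$ gives an ample divisor $D=\sum_rd_rD_r$ with all $d_r>0$. Choose $q>\max_rd_r$. As $\cL_\lambda$ is globally generated, $\cL_\lambda^q(D)$ is ample. Then \eqref{inj} gives $H^1(Z,\cL_\lambda)=0$, and the same holds over $\F_p$.

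It follows that multiplication by $p$ is surjective on the finitely generated $\Z_p$-module $H^1(Z_{\mathbf j,\Z_p},\cL_\lambda)$. This module is therefore zero, which gives the last claim.
\end{proof}

\subsection{Proof of Proposition \ref{root}}
Let $\xi$ be supported in weight $-\beta$. Write $\xi_n=\theta_n^p$ with $\theta_n\in\F_p[t_1,\dots,t_n]$. Put $Z_n=Z_{(i_n,\dots,i_1)}$, with chart coordinates numbered $t_n,\dots,t_1$. Setting the first component equal to $1$ embeds $Z_{n-1}$ in $Z_n$, equivariantly for left translation by $B$ and compatibly with the bundles $\cL_\lambda$. By uniqueness of $p$-th roots, $\theta_n$ restricts to $\theta_{n-1}$ at $t_n=0$.

\smallskip
\emph{Step 1: the $\theta_n$ are global sections.} Choose $\lambda$ with every $\lambda(h_i)$ at least the height of $\beta$. Then $u\mapsto uv_{p\lambda}$ identifies the weight space $\cU^-_{-\beta}$ with a weight space of $V_\Z(p\lambda)$. So $\xi$ can be viewed as a linear form on $V_\Z(p\lambda)\otimes\F_p$. The section $F_\xi$ of $\cL_{p\lambda}=\cL_\lambda^p$ equals $\xi_n$ on the chart. Thus $\theta_n$ is a rational section of $\cL_\lambda$ whose $p$-th power is regular. Since $Z_{n,\F_p}$ is smooth, $\theta_n$ is regular.

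\smallskip
\emph{Step 2: lifting to characteristic zero.} By Lemma \ref{vanish}, the set of lifts of $\theta_n$ to $H^0(Z_{n,\Z_p},\cL_\lambda)$ is nonempty. It is compact in the $p$-adic topology, and restriction maps it continuously to the set of lifts of $\theta_{n-1}$. An inverse limit of nonempty compact Hausdorff spaces is nonempty. So there is a compatible family of lifts $\tilde\theta_n$. It defines a linear form $\tilde\theta$ on
$$M=\varinjlim M_n,\qquad M_n=H^0(Z_{n,\Q_p},\cL_\lambda)^*.$$

\smallskip
\emph{Step 3: $M$ is a module for $\cU^-$.} This is the construction of \cite{Ma1} and \cite[Chapter 8]{Ku}. Each $M_n$ is a finite-dimensional $P_{i_n}$-module, with $(g\mu)(F)=\mu(F(g\,\cdot))$, where $g$ multiplies the first component. The transition maps are $B$-linear.

A $B$-linear map $\varphi$ between finite-dimensional $P_i$-modules is $P_i$-linear. Indeed, $g\mapsto g\varphi g^{-1}$ is a morphism from $P_i/B=\mathbb P^1$ to an affine space, and so is constant. Since $i$ occurs infinitely often in our sequence, $M$ is a rational $P_i$-module for every $i$. All these structures extend the same action of $B$.

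Thus $e_i,h_i,f_i$ act on $M$ and satisfy $[h_i,f_j]=-c_{ij}f_j$ and $[e_i,f_j]=\delta_{ij}h_i$. Moreover $M$ is locally finite under each $\lie s_i=\langle e_i,h_i,f_i\rangle\cong\lie{sl}_2$. Let $i\ne j$, and take finite-dimensional $\lie s_i$-submodules $W,W'$ with $f_jW\subset W'$. In the finite-dimensional $\lie s_i$-module $\Hom(W,W')$, the element $f_j|_W$ is killed by $e_i$ and has weight $-c_{ij}$. It is therefore killed by $f_i^{1-c_{ij}}$. So the $f_i$ satisfy the Serre relations on $M$, and $\cU^-$ acts on $M$.

\smallskip
\emph{Step 4: the $p$-th root.} Let $m_0\in M$ be evaluation at $(1,\dots,1)$. By the definition of the actions, $g_n\cdots g_1m_0$ is evaluation at $(g_n,\dots,g_1)$. Hence, on the chart,
$$\tilde\theta_n=\sum_{r_1,\dots,r_n}\tilde\theta\big(f_{i_n}^{(r_n)}\cdots f_{i_1}^{(r_1)}m_0\big)\,t_1^{r_1}\cdots t_n^{r_n}.$$
The left side has coefficients in $\Z_p$. As $n$ varies, the monomials on the right span $\cU^-$. So $u\mapsto\tilde\theta(um_0)$ maps $\cU^-$ to $\Z_p$. Its reduction modulo $p$ is a linear form $\eta$ on $\bar\cU$ with $\eta_n=\theta_n$ for all $n$. Then $(\eta^p)_n=\xi_n$ for all $n$, so $\eta^p=\xi$.\qed

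\medskip
This proves Lemma \ref{key}, and with it Theorems \ref{main} and \ref{central}.

\end{document}
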